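\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fat}{{\rm fat}}
\newcommand{\sfat}{{\rm sfat}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\qed}{\hfill $\Box$ \medskip}

\begin{document}
\title{On convex separation and the oracle complexity\\ of convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf 1. Introduction.}
Let $X$ be a finite-dimensional normed space with unit ball $B$, and let
$K \subset B$ be a nonempty compact convex set. A {\em method} for minimizing
an unknown convex $1$-Lipschitz function $f: X \to \R$ over $K$ chooses
{\em queries} $x_1, \ldots, x_T \in K$ one after another. After choosing $x_s$
it is told the germ of $f$ at $x_s$, and its output is $x_T$. The {\em oracle
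complexity} $Q(K,\epsilon)$ is the least $T$ for which some deterministic
method guarantees $f(x_T) \le \min_K f + \epsilon$ for every $f$. Our lower
bounds hold for this strong oracle, while the upper bound quoted below uses
just one subgradient per query. All results therefore apply to the usual
first-order oracle as well.

Since the work of Nemirovski and Yudin \cite{NY}, this quantity has been
determined for many particular geometries. In a general geometry it lies
between two parameters from learning theory. Suppose that to each string $w$ of
fewer than $d$ signs we attach a functional $y_w$ of norm at most $1$ and a
number $\alpha_w$. For a string $w$ of at most $d$ signs put
\begin{equation} \label{Kw}
K_w := \{x \in K : \ w_i \big(\langle y_{w|i-1}, x\rangle - \alpha_{w|i-1}\big)
\ge \epsilon \ \hbox{ for } 1 \le i \le |w| \},
\end{equation}
where $w|i$ consists of the first $i$ signs of $w$. The {\em sequential
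fat-shattering dimension} $\sfat(K,\epsilon)$ is the largest $d$ for which all
the $K_w$ can be made nonempty. If $y_w$ and $\alpha_w$ may depend only on the
length of $w$, we get the smaller {\em fat-shattering dimension}
$\fat(K,\epsilon)$. Here and below $0<\epsilon \le 1$, the letter $C$ denotes
numerical constants, and $\log$ is to the base $2$.

Srebro and Sridharan \cite{SS} showed that $Q$ is bounded from below by
$\fat$, up to a constant change of scale. In the other direction, with
$d = \sfat(K,\epsilon)$,
\begin{equation} \label{upper}
Q(K, C\epsilon) \le C \epsilon^{-2} (d+1) \log \frac{d+2}{\epsilon}.
\end{equation}
Indeed, by \cite{RST1, RST2}, the average regret in $N$ rounds of online linear
optimization over $K$, against functionals of norm at most $1$, can be kept
below $C\epsilon + C\sqrt{d \log(2N/\epsilon)/N}$. One feeds the subgradients
to such a strategy and outputs the average of its moves. The gap between the
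two bounds leads to the following problem, which goes back to Sridharan's
thesis \cite[Section 10.1.2]{S}.

\begin{prb} \label{problem}
Is the oracle complexity controlled, in every geometry, by the fat-shattering
dimension? If not, which parameter describes it?
\end{prb}

The first dimension measures the difficulty of learning from independent
samples, and the second that of learning against an adversary. In optimization
the objective is fixed and its exact values are available, so one might expect
it to be much easier than online learning. In the classical examples the two
dimensions are essentially the same and the issue does not arise. The
universality theorem for mirror descent \cite{SST} concerns the online problem.
The recent work \cite{MBGM} obtains offline upper bounds from the sequential
dimension and settles the case of an $\ell_p$-ball with an $\ell_q$-norm up to
logarithms. We know of no earlier lower bound for $Q$ in terms of $\sfat$ that
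is valid in general.

In this note we prove that, for every fixed $\epsilon$ and uniformly in $X$
and $K$,
$$
Q(K,\epsilon/9) \ \ge \ \sfat(K,\epsilon)^{1-o(1)}
\qquad \hbox{as } \ \sfat(K,\epsilon) \to \infty .
$$
Together with (\ref{upper}), this shows that at fixed accuracy the parameter
asked for in Problem \ref{problem} is the sequential dimension. The first
question has a negative answer, even for unit balls. It also follows that a
Banach space admits dimension-free rates for convex optimization exactly when it
is super-reflexive.

The approach comes from the paper \cite{AMST} of Artstein, Milman, Szarek and
Tomczak-Jaegermann. They call a sequence {\em convexly separated} if each term
is far from the convex hull of its predecessors. The Hahn-Banach theorem
attaches to such a sequence a triangular system of functionals. What remains is
a geometric comparison between convex separation and a more familiar parameter,
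which they carry out using Maurey's averaging and $K$-convexity. We divide the
work in the same way. The queries, suitably lifted, form a convexly separated
sequence, and the triangular system is the objective that defeats the method.
The geometric part shows that the separation stays large. Nontrivial type
enters there too, but for us it can be supplied by a renorming, so no assumption
on $X$ is needed.

Section 2 describes the separation. Section 3 contains the Hahn-Banach step and
a first, quadratic, estimate. Section 4 contains the geometric step, which is
the main new ingredient. The principal theorem and its consequences are in
section 5.

\bigskip\noindent
{\bf 2. Separating the queries.}
Fix a system (\ref{Kw}) of depth $d = \sfat(K,\epsilon)$. The sets $K_w$ are
compact and convex, and they decrease as $w$ is extended. Different strings of
the same length give sets at distance at least $2\epsilon$, and
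$|\alpha_w| \le 1$ for all $w$.

Let $T$ and $b$ be positive integers with $Tb \le d$. A {\em child} of a string
is any of its $2^b$ extensions by $b$ signs. For a child $w$ let
\begin{equation} \label{phi}
\phi_w(x) := \frac1b \sum_{i=|w|-b+1}^{|w|}
w_i \big(\langle y_{w|i-1}, x\rangle - \alpha_{w|i-1}\big).
\end{equation}
This function is affine, $1$-Lipschitz and at least $\epsilon$ on $K_w$. If $x$
is fixed and the last $b$ signs of $w$ are random, then $\phi_w(x)$ is a sum of
$b$ martingale differences, each bounded by $(\|x\|+1)/b$.

Given $x_1, \ldots, x_T \in K$, we define {\em heights} $h_s \ge 0$ and strings
$w^s$ of length $sb$, starting from the empty string $w^0$. For a child $w$ of
$w^{s-1}$ put
\begin{equation} \label{g}
g_{s,w}(x) := \min \Big\{ \sum_{r<s} \lambda_r h_r +
\Big\|x - \lambda_0 v - \sum_{r<s} \lambda_r x_r \Big\| \Big\}.
\end{equation}
The minimum is over $v \in K_w$ and probability vectors
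$(\lambda_0, \ldots, \lambda_{s-1})$, and sums over $r$ always start at $r=1$.
Let
$$
h_s := \max_w \, g_{s,w}(x_s),
$$
and let $w^s$ be the lexicographically first child attaining the maximum. Then
$h_s \le 2$, and both $h_s$ and $w^s$ depend only on $x_1, \ldots, x_s$.

Geometrically, $g_{s,w}(x)$ is the distance, in the norm $\|x\|+|t|$ on
$X \times \R$, from $(x,0)$ to the convex hull of $K_w \times \{0\}$ and the
points $(x_r,h_r)$, $r<s$. Thus each query is separated from the convex hull of
its lifted predecessors and of the part of $K$ still in play, and is then lifted
by the amount of that separation. In particular $g_{s,w}$ is convex and
$1$-Lipschitz.

\bigskip\noindent
{\bf 3. The Hahn-Banach step.}
A lower bound for the heights is a lower bound for the error of every method.

\begin{lem} \label{HB}
Suppose that $Tb \le d$ and that $h_T \ge h$ for all
$x_1, \ldots, x_T \in K$. Then $Q(K,\epsilon') > T$ whenever $0<\epsilon'<h$.
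\end{lem}

\noindent {\em Proof.}
By the Hahn-Banach theorem there is an affine function $\ell_s \le g_{s,w^s}$
that agrees with $g_{s,w^s}$ at $x_s$. It is $1$-Lipschitz, and
\begin{equation} \label{tri}
\ell_s(x_s) = h_s, \qquad \ell_s(x_r) \le h_r \ \hbox{ for } r<s, \qquad
\ell_s \le 0 \ \hbox{ on } K_{w^s}.
\end{equation}
Choose $\gamma>0$ with $T\gamma < h-\epsilon'$. Given a method with $T$ queries,
answer the query $x_s$ by the germ of $f_s := \max_{r \le s} (\ell_r - r\gamma)$.
(These small shifts are a standard device, see \cite{N, GN}.) For $t>s$,
(\ref{tri}) gives $\ell_t(x_s) - t\gamma < \ell_s(x_s) - s\gamma$. Hence
$f := f_T$ coincides with $f_s$ near $x_s$, and all the answers are the true
answers for $f$. Finally $f \le 0$ on the nonempty set $K_{w^T}$, whereas
$f(x_T) \ge h_T - T\gamma > \epsilon'$. \qed

A volume argument already gives a polynomial relation.

\begin{thm} \label{square}
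One always has \ $\sfat(K,\epsilon) \le 2\, Q(K,\epsilon/3)^2 \log(4/\epsilon)$.
\end{thm}

\noindent {\em Proof.}
Let $T = Q(K,\epsilon/3)$ and $b = \lfloor T \log(4/\epsilon) \rfloor + 1$. It
suffices to show that $Tb \le d$ is impossible. Assume that it holds, take any
$x_1, \ldots, x_T \in K$, and let $F$ be their span.

For each $s$, some child $w$ of $w^{s-1}$ has $\dist(K_w,F) \ge \epsilon/2$.
Otherwise the ball of radius $3/2$ in $F$ would contain $2^b$ points at mutual
distances exceeding $\epsilon$, although it contains at most
$(1+3/\epsilon)^T < 2^b$ such points. For this child the norm in (\ref{g}), at
$x=x_s$, is at least $\lambda_0 \epsilon/2$. By induction $h_s \ge \epsilon/2$
for all $s$, and Lemma \ref{HB} contradicts the choice of $T$. \qed

Here each query uses up about $T$ levels of the tree. We next reduce this number
to $T^{o(1)}$, for fixed $\epsilon$.

\bigskip\noindent
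{\bf 4. The geometric step.}
Fix $x_1, \ldots, x_T \in K$, with their heights $h_s$ and strings $w^s$, and
let $F$ be their span. For every $s$ and {\em every} child $w$ of $w^{s-1}$,
fix $\lambda$ and $v$ attaining the minimum in (\ref{g}) at $x=x_s$, and put
$\rho := x_s - \lambda_0 v - \sum_{r<s} \lambda_r x_r$. Since $h_s$ is a maximum
over the children, we have
\begin{equation} \label{rep}
\|\rho\| + \sum_{r<s} \lambda_r h_r \le h_s, \qquad
\sum_{r<s} \lambda_r (x_r - x_s) = -\lambda_0 (v-x_s) - \rho .
\end{equation}

We read these relations as the rules of a random walk on $\{1, \ldots, T\}$. A
{\em move} from $s$ consists in choosing a child $w$ of $w^{s-1}$ and paying the
corresponding $\|\rho\|$. The walk then jumps to $r<s$ with probability
$\lambda_r$, or stops at $s$ with probability $\lambda_0$. A {\em strategy} is a
rule for choosing the children; it may be random and may depend on the past.
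The walk is only a tool of the analysis and does not affect the $h_s$ or the
$w^s$.

Under any strategy the walk started at $s$ stops after at most $s$ moves. By the
first part of (\ref{rep}) and induction, its expected total payment is at most
$h_s$. For a stretch of the walk between two stopping times we write $p$ for the
probability that the walk stops during that stretch and $c$ for the expected
payment. We write $Z \in F$ for the displacement, which is $x_r - x_s$ if the
stretch leads from $s$ to $r$. By the second part of (\ref{rep}), the mean
displacement in one move has norm at most $2\lambda_0 + \|\rho\|$. Consequently,
if a random functional $y$ on $F$ is known at the beginning of the stretch and
has norm at most $A$, then
\begin{equation} \label{drift}
|\E \langle y, Z\rangle| \le A\,(2p+c).
\end{equation}

The idea is now as follows. If the payments are small, Lemma \ref{one} lets us
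make each move long compared with its stopping probability, even after any
given subspace of low dimension is factored out. Theorem \ref{walk} says, in
effect, that a near-martingale with only $T$ possible positions cannot keep
moving in that way.

\begin{lem} \label{one}
Let $0<\eta \le \epsilon$, let $m$ be a positive integer, and suppose that
\begin{equation} \label{bcond}
b \ \ge \ 400\, \eta^{-2} \ln \big( 2T (33/\eta)^m \big).
\end{equation}
Then for every $s$ and every subspace $E \subset F$ with $\dim E \le m$ there is
a child of $w^{s-1}$ for which
$$
\epsilon \lambda_0 \le 4\|\rho\| + \eta \sum_{r<s} \lambda_r \,\dist(x_r-x_s, E).
$$
\end{lem}

\noindent {\em Proof.}
Put $R = \epsilon/\eta \ge 1$. For $r<s$ write $x_r - x_s = z_r + \delta_r u_r$,
where $z_r \in E$, $\delta_r = \dist(x_r-x_s,E)$ and $\|u_r\| \le 1$. Suppose
that the inequality fails for every child $w$. Then for each of them
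$\lambda_0>0$, $\|\rho\| < \epsilon\lambda_0/4$ and
$\sum \lambda_r \delta_r < R\lambda_0$. By (\ref{rep}), the point $v \in K_w$
has the form
$$
v = x_s + z + Ru + \rho', \qquad z \in E, \quad
u \in {\rm conv}\{0, \pm u_r : r<s\}, \quad \|\rho'\| < \epsilon/4,
$$
and necessarily $\|z\| \le 4R$.

The ball of radius $4R$ in $E$ has an $\epsilon/4$-net with at most
$(33/\eta)^m$ elements. Let $P$ consist of the points $x_s + z + Ru$, where $z$
is in this net and $u \in \{0, \pm u_r : r<s\}$. Then $P \subset 6RB$ and
$|P| \le 2T(33/\eta)^m$. Each $K_w$ has a point within $\epsilon/2$ of
${\rm conv}\, P$, so $\max_P \phi_w \ge \epsilon/2$ for every child $w$. For a
uniformly random child, Azuma's bound on exponential moments gives
$$
\epsilon/2 \le \E \max_P \phi_w \le 7R \sqrt{2 \ln |P| / b}.
$$
Thus $b \le 392\, \eta^{-2} \ln |P|$, contrary to (\ref{bcond}). \qed

\begin{thm} \label{walk}
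Let $n \ge 3$ be an integer and put
$$
L = \lceil T^{1/n^2} \rceil, \qquad A = T^{1/n}, \qquad
\Lambda = 2 + \ln (32 T^3).
$$
If $0<\eta \le \epsilon$ and (\ref{bcond}) holds with $m = n^2 L^n$, then
$$
\epsilon \le 4 h_T + 22\, L A \Lambda^{n^2} \eta .
$$
\end{thm}

\noindent {\em Proof.}
{\em Step 1: a norm with nontrivial type.}
There is a norm $|\cdot|$ on $F$ such that, with independent random signs
$\sigma_i$,
\begin{equation} \label{type}
\|u\| \le |u| \le A\|u\|, \qquad
\E \Big| \sum_{i=1}^k \sigma_i u_i \Big| \le k^{1-1/n} \max_i |u_i|
\end{equation}
for all $k$ and all $u, u_1, \ldots, u_k \in F$. This is a well-known use of
interpolation. Complexify $F$. By John's theorem the complexification carries a
Hilbert norm with $\|u\| \le \|u\|_2 \le \sqrt{T}\,\|u\|$. Let $|\cdot|$ be the
complex interpolation norm between these two with parameter $2/n$, restricted to
$F$. The first part of (\ref{type}) is immediate. The map
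$(u_i) \mapsto \sum \sigma_i u_i$ is a contraction from $\ell_1$ to $L_2$ for
the norm $\|\cdot\|$, and from $\ell_2$ to $L_2$ for the Hilbert norm. By
interpolation of vector-valued $L_q$-spaces \cite[Theorem 5.1.2]{BL}, it is a
contraction from $\ell_{n/(n-1)}$ to $L_2$ for $|\cdot|$. This gives the second
part.

Write $|u|_E$ for the distance from $u$ to a subspace $E$ in the new norm.
Choosing representatives of minimal norm, we see that the second part of
(\ref{type}) also holds for $|\cdot|_E$. From now on $k := L^n$.

\smallskip\noindent
{\em Step 2: the inductive statement.}
We prove the following for $j = 0, 1, \ldots, n^2$.

\smallskip\noindent
$(*)_j$ \ {\em Let $0 \le a < s \le T$ with $s-a \le L^j$, and let
$E \subset F$ be a subspace of dimension at most $(n^2-j)k$. There is a strategy
such that the walk started at $s$, and followed until it stops or enters
$\{1, \ldots, a\}$, satisfies}
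$$
\epsilon p \le 4c + \eta \Lambda^j \big( \E |Z|_E + 4LA\,\Theta \big),
\qquad \hbox{\em where } \ \Theta := 2p + c + \frac{s-a}{T}.
$$

For $j=0$ the stretch is a single move, and $(*)_0$ follows from Lemma
\ref{one} because $\|\cdot\| \le |\cdot|$. At the other end, apply $(*)_{n^2}$
with $s=T$, $a=0$ and $E=\{0\}$. Then $p=1$, $c \le h_T \le 2$, $\Theta \le 5$
and $|Z| \le 2A$, and the theorem follows.

Assume $(*)_j$, and let $s$, $a$, $E$ be as in $(*)_{j+1}$. Divide
$\{a+1, \ldots, s\}$ into at most $L$ intervals $I_1, I_2, \ldots$ of length at
most $L^j$, listed from right to left. {\em Stage} $t$ is the stretch consisting
of the moves made from points of $I_t$; it may be empty. Let $Z_t$ be its
displacement, so that $Z = \sum_t Z_t$.

\smallskip\noindent
{\em Step 3: the strategy within a stage.}
Let $U$ be the set of vectors $(x_r - x_{r'})/|x_r - x_{r'}|_E$, over all pairs
for which the denominator is nonzero. Thus $|U| \le T^2$. We may assume that $U$
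is nonempty, since otherwise one can use $(*)_j$ with the subspace $E$ in every
stage and all the displacement terms vanish.

Suppose that stage $t$ begins at $s' \in I_t$. For
${\bf u} = (u_1, \ldots, u_k) \in U^k$ put $E_t = E + {\rm span}\, {\bf u}$, and
run the stage with the strategy given by $(*)_j$ for $s'$, $\min I_t - 1$ and
$E_t$. At its end choose, as a function of ${\bf u}$ and $Z_t$, a separating
functional $y_t$ on $F$ with
$$
|y_t|_* \le 1, \qquad y_t = 0 \ \hbox{ on } E_t, \qquad
\langle y_t, Z_t \rangle = |Z_t|_{E_t},
$$
where $|\cdot|_*$ is the norm dual to $|\cdot|$. We claim that ${\bf u}$ can be
drawn at random, with a law depending on $s'$, in such a way that
\begin{equation} \label{small}
\E |\langle y_t, u\rangle| \le 2/L \qquad \hbox{for every } u \in U .
\end{equation}

By the minimax theorem for finite matrix games, it is enough to achieve this on
average with respect to an arbitrary given probability $\pi$ on $U$. Draw the
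$u_i$ independently from $\pi$. In the following suprema $y$ runs over the
functionals that vanish on $E$ and have $|y|_* \le 1$. Since $y_t$ is such a
functional and vanishes at every $u_i$,
\begin{align*}
\E \int |\langle y_t,u\rangle| \, d\pi(u)
&\le \E \sup_y \Big( \int |\langle y,u\rangle| \, d\pi(u)
 - \frac1k \sum_i |\langle y,u_i\rangle| \Big) \\
&\le 2\, \E \sup_y \frac1k \sum_i \sigma_i |\langle y,u_i\rangle|
\ \le \ \frac2k \, \E \Big| \sum_i \sigma_i u_i \Big|_E
\ \le \ 2k^{-1/n} = \frac2L .
\end{align*}
We used symmetrization, the contraction principle \cite[Theorem 4.12]{LT} and
(\ref{type}). This proves the claim.

We draw ${\bf u}$ in this way at the beginning of each nonempty stage. For an
empty stage put $y_t=0$ and $E_t=E$. Then (\ref{small}) holds conditionally on
all earlier stages. Averaging $(*)_j$ and adding over the stages gives
\begin{equation} \label{sum}
\epsilon p \le 4c + \eta \Lambda^j
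\Big( \sum_t \E \langle y_t, Z_t\rangle + 4LA\,\Theta \Big),
\end{equation}
where $p$, $c$ and $\Theta$ now refer to the whole stretch.

\smallskip\noindent
{\em Step 4: adding the functionals.}
Let $\bar y_t$ be the conditional expectation of $y_t$ given the earlier stages,
and let $Y = \sum_t (y_t - \bar y_t)$. Write $Z = Z_{<t} + Z_t + Z_{>t}$. Since
$\E \langle y_t - \bar y_t, Z_{<t}\rangle = 0$,
$$
\E \langle y_t, Z_t\rangle = \E \langle y_t - \bar y_t, Z\rangle
- \E \langle y_t - \bar y_t, Z_{>t}\rangle + \E \langle \bar y_t, Z_t\rangle .
$$
In the original norm, $y_t$ and $\bar y_t$ have norm at most $A$. So by
(\ref{drift}) the last two terms contribute at most $2A(2p+c)$ together, and
\begin{equation} \label{Y}
\sum_t \E \langle y_t, Z_t\rangle \le \E \langle Y, Z\rangle + 2LA\,(2p+c).
\end{equation}

Fix $u \in U$ and let $S(u) = \sum_t |\langle y_t,u\rangle|$. This sum has at
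most $L$ terms. Each lies in $[0,1]$ and has conditional mean at most $2/L$.
From $e^\xi \le 1+(e-1)\xi$ on $[0,1]$ we get $\E e^{S(u)} \le e^{2(e-1)} < 32$.
Hence, outside an event of probability at most $1/T$, we have
$S(u) \le \ln(32T^3)$ for all $u \in U$. As
$\sum_t |\langle \bar y_t,u\rangle| \le 2$, outside that event
$\langle Y,u\rangle \le \Lambda$ for all $u \in U$.

Now $Z$ is a difference of two queries. Either it lies in $E$, where $Y$
vanishes, or it equals $|Z|_E \, u$ for some $u \in U$. On the exceptional event
we use $|Y|_* \le 2L$ and $|Z| \le 2A$. Therefore
$$
\E \langle Y,Z\rangle \le \Lambda\, \E |Z|_E + 4LA/T .
$$
With (\ref{Y}) and $s-a \ge 1$, this gives
$\sum_t \E \langle y_t,Z_t\rangle \le \Lambda\, \E|Z|_E + 4LA\,\Theta$. Inserting
this into (\ref{sum}) and using $\Lambda \ge 2$, we obtain $(*)_{j+1}$. \qed

\bigskip\noindent
{\bf 5. Oracle complexity and the sequential dimension.}
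The two steps combine to give the main result.

\begin{thm} \label{main}
For every $\delta>0$ there is a constant $C_\delta$ such that, for every
finite-dimensional normed space, every nonempty compact convex subset $K$ of its
unit ball and every $0<\epsilon \le 1$,
$$
\sfat(K,\epsilon) \le C_\delta \, \epsilon^{-2} \log(2/\epsilon) \;
Q(K,\epsilon/9)^{1+\delta}.
$$
\end{thm}

\noindent {\em Proof.}
Take an integer $n \ge \max(3, 4/\delta)$ and let $T = Q(K,\epsilon/9)$. In the
notation of Theorem \ref{walk}, put $\eta = \epsilon/(44\,LA\Lambda^{n^2})$ and
let $b$ be the least integer satisfying (\ref{bcond}) with $m=n^2L^n$. If we had
$Tb \le d$, Theorem \ref{walk} would give $h_T \ge \epsilon/8$ for every
sequence of queries, and Lemma \ref{HB} would give $Q(K,\epsilon/9)>T$. So
$d<Tb$. Since $L \le 2T^{1/n^2}$ and $2/n^2<1/n$,
$$
b \le C'_n \, \epsilon^{-2} \log(2/\epsilon)\, T^{3/n+2/n^2} (\log 2T)^{2n^2+1}
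\le C''_n \, \epsilon^{-2} \log(2/\epsilon)\, T^{4/n},
$$
with constants depending only on $n$. \qed

The first question of Problem \ref{problem} is answered by the following
example.

\begin{cor} \label{example}
Let $K_N \subset \ell_\infty^N$ be the absolutely convex hull of the vectors
$v_j = e_1 + \cdots + e_j$, $1 \le j \le N$. Then
$\fat(K_N,\epsilon) \le 4/\epsilon^2$ for all $N$ and $\epsilon$, while
$Q(K_N, 1/18) \ge (\log N)^{1-o(1)}$ as $N \to \infty$.
\end{cor}

\noindent {\em Proof.}
Binary search for $j$, with coordinate functionals and levels $\alpha_w = 1/2$,
shows that $\sfat(K_N,1/2) \ge \lfloor \log N \rfloor$. So Theorem \ref{main}
gives the lower bound. If $y_1, \ldots, y_m$ witness
$\fat(K_N,\epsilon) \ge m$, then summing the inequalities in (\ref{Kw}) and
averaging over the signs gives
$$
m\epsilon \le \E \max_j \Big| \sum_i \sigma_i \langle y_i, v_j\rangle \Big| .
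$$
The right side is convex in each $y_i$, so it is largest when the $y_i$ are
coordinate functionals, up to sign. In that case the inner sums are partial sums
of $m$ random signs taken in a fixed order, and Doob's inequality bounds the
expectation by $2\sqrt m$. \qed

For a Banach space $X$ of any dimension, let $Q(X,\epsilon)$ be the supremum of
$Q(B_Y,\epsilon)$ over the unit balls $B_Y$ of its finite-dimensional subspaces.
Define $\fat(X,\epsilon)$ in the same way. The sufficiency in the next statement
is known from the theory of mirror descent (see \cite{SST}); the point is the
necessity.

\begin{cor} \label{banach}
A Banach space $X$ has $Q(X,\epsilon)<\infty$ for all $\epsilon$ if and only if
it is super-reflexive. There is a space with
$\fat(X,\epsilon) = O(\epsilon^{-2})$, as for a Hilbert space, and with
$Q(X,1/9) = \infty$.
\end{cor}

\noindent {\em Proof.}
We use two theorems of James (\cite{J1}; see also \cite{P}). First, if $X$ is
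super-reflexive, then for each $\epsilon$ there is a bound on the depth of
dyadic trees $x_w = (x_{w+}+x_{w-})/2$ in its unit ball with
$\|x_{w+}-x_{w-}\| \ge 2\epsilon$. A system (\ref{Kw}) yields such a tree: pick
a point in each $K_w$ with $|w|=d$ and take averages. So $\sfat(B_Y,\epsilon)$ is
bounded independently of $Y$, and (\ref{upper}) applies.

Second, if $X$ is not super-reflexive, then for every $N$ there are vectors
$v_1, \ldots, v_N$ and functionals $y_1, \ldots, y_N$, all of norm at most $1$,
such that $\langle y_i,v_j\rangle$ equals $2/3$ for $i \le j$ and $0$ for $i>j$.
If $Y$ is the span of the $v_j$, binary search gives
$\sfat(B_Y,1/3) \ge \lfloor \log N \rfloor$. By Theorem \ref{square},
$Q(X,1/9)=\infty$.

Finally, let $X$ be the dual of a nonreflexive space of type $2$ \cite{J2}. Then
$X$ is not super-reflexive, and $X^*$ has type $2$. Functionals witnessing
$\fat(B_Y,\epsilon) \ge m$, once extended to $X$, satisfy
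$m\epsilon \le \E\|\sum \sigma_i y_i\| = O(\sqrt m)$. \qed

\bigskip\noindent
{\bf 6. Final remarks.}
The packing number of \cite{AMST}, which counts the terms of a single convexly
separated sequence in $K$, cannot itself replace $\sfat$ above. An orthonormal
basis is convexly separated, while the complexity of a Euclidean ball is bounded
independently of the dimension. The separation in section 2 differs in that each
query must also be kept away from a whole subtree.

The construction of section 3 is adaptive, so it concerns deterministic methods.
For randomized ones, Nemirovski's argument \cite{N}, applied to the averages
(\ref{phi}), gives a weaker bound. It suffices for the negative answer to the
first question and for the characterization of super-reflexivity.

\begin{thm} \label{random}
If a randomized method with $T$ queries attains accuracy $\epsilon/2$ with
probability at least $1/2$ for every $f$, then
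$\sfat(K,\epsilon) \le C \epsilon^{-2} T^3 \log(2T)$.
\end{thm}

\noindent {\em Proof.}
Let $\gamma = \epsilon/(3T)$ and $b = \lceil 32\gamma^{-2} \ln(8T^2) \rceil$, and
suppose that $Tb \le d$. Take a uniformly random string $w$ of length $Tb$ and
put $\phi_j = \phi_{w|jb}$ and $f_s = \max_{j \le s} (-\phi_j - j\gamma)$. Fix
the coins of the method and answer its $s$-th query by the germ of $f_s$. Then
$x_s$ depends only on the first $(s-1)b$ signs.

By Azuma's inequality, with probability at least
$1-2T^2 e^{-b\gamma^2/32} \ge 3/4$ we have $|\phi_j(x_s)|<\gamma/2$ for all
$s \le j \le T$. On this event $f_T$ coincides with $f_s$ near $x_s$ for every
$s$, and $f_T(x_T) > -T\gamma - \gamma/2 \ge -\epsilon/2$. But
$f_T \le -\epsilon$ on $K_w$. Hence for some $w$ the method fails on $f_T$ with
probability at least $3/4$, a contradiction. \qed

Three quantitative points remain open. We do not know whether $\delta$ can be
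removed from Theorem \ref{main} at the price of logarithms, or whether the
exponent $3$ in Theorem \ref{random} can be brought close to $1$. Also, both
(\ref{upper}) and Theorem \ref{main} carry a factor $\epsilon^{-2}$. They
identify the complexity at each fixed accuracy, up to a constant change of scale
and $o(1)$ in the exponent, but they do not determine the exact power of
$1/\epsilon$ when $\sfat(K,\epsilon)$ grows polynomially.

\end{document}
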